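\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\XS}{X_{\rm S}}
\newcommand{\XW}{X_{\rm W}}
\newcommand{\muS}{\mu_{\rm S}}
\newcommand{\muW}{\mu_{\rm W}}
\newcommand{\pI}{p_{\rm I}}
\newcommand{\pW}{p_{\rm W}}

\keywords{Chase-escape; Gilbert graph; survival; competing growth; percolation}
\subjclass[2020]{Primary 60K35; secondary 60K37, 60D05}

\begin{document}
\title{Survival of a slower infection\\ in chase-escape models on Gilbert graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
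\maketitle

\begin{abstract}
We study an infection that is chased by white knights on a Gilbert graph. Time is slotted, and every transmission, of the infection or of the patch, takes a fixed latency plus a geometric waiting time. We prove that for large latency the infection can survive a positive density of white knights although it is slower than the patch on every edge. This holds at every supercritical intensity and in every dimension $d\ge2$. On survival, the infection comes within logarithmic distance of every point. For the continuous-time dynamics without latency, we prove survival of a slower infection on the oriented lattice $\Z^d$ for every $d\ge2$.

The proof for Gilbert graphs needs no monotonicity. It counts the failed transmissions on the boundary of an outbreak that could have been continued to a long escape.
\end{abstract}

\section{Setting and main results}
In a chase-escape model a prey spreads into empty space and a predator spreads only onto the prey. Hinsen, Jahnel, Cali and Wary~\cite{HJCW} placed this model on a Gilbert graph in order to describe malware in a device-to-device network. The predators, called \emph{white knights}, may install a patch on infected neighbors but not on healthy ones, and a patched device becomes a white knight itself. They proved that a very slow infection dies out and that a very fast one can survive.

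The basic question lies between these regimes: is it enough to make the patch faster than the malware? Along any fixed path it is. Simulations indicate, however, that the infection can survive at about half the rate of the patch. The survival of a slower prey is a well-known conjecture for Euclidean graphs, see Section~\ref{sec-strategy}. We prove it on all supercritical Gilbert graphs when transmissions have a long latency.

\medskip
Let $d\ge2$, and let $\XS$ and $\XW$ be independent homogeneous Poisson point processes in $\R^d$ with intensities $\muS$ and $\muW$. They represent the susceptible nodes and the initial white knights. We add an infected node $o$ at the origin, and write $x\sim y$ if two distinct nodes are at distance less than one. Other connection radii are obtained by scaling. Let $\mu^{\rm c}$ be the percolation threshold of this \emph{Gilbert graph}, and let $B_R(z)$ be the open ball of radius $R$ around $z$.

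The dynamics has a \emph{latency} $D\in\{0,1,2,\dots\}$ and two parameters $\pI,\pW\in(0,1)$. In each time slot $t=1,2,\dots$ the following happens, simultaneously and independently for all edges.
\begin{enumerate}
\item A node that has been in the infected state from time $t-1-D$ to time $t-1$ infects each susceptible neighbor with probability $\pI$.
\item A white knight patches each infected neighbor with probability $\pW$, provided that both have been in these states from time $t-1-D$ to time $t-1$.
\end{enumerate}
Equivalently, attach to the directed edges independent geometric weights $\xi_{xy}$ and $\zeta_{xy}$, with values in $\{1,2,\dots\}$ and parameters $\pI$ and $\pW$. Then the infection time $\sigma$ and the patch time $\tau$ are given by
\begin{equation}\label{eq-model}
\begin{split}
\sigma(y)&=\min\{\sigma(x)+D+\xi_{xy}\colon x\sim y,\ \sigma(x)+D+\xi_{xy}\le\tau(x)\},\\
\tau(y)&=\min\{\max(\tau(x),\sigma(y))+D+\zeta_{xy}\colon x\sim y\},
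\end{split}
\end{equation}
except that $\sigma(o)=0$, and that $\sigma=\infty$ and $\tau=0$ on $\XW$. For $D=0$ this is a parallel-update version of chase-escape, of the kind considered in~\cite{KGD}. The dynamics of~\cite{HJCW} is its limit for $\pI=\lambda h$, $\pW=h$ and $h\downarrow0$.

We write $A=\{x\colon\sigma(x)<\infty\}$ for the set of nodes that are ever infected, and $G=\{\#A=\infty\}$ for the event of \emph{global survival}.

\begin{thm}[Survival of a slower infection]\label{thm-main}
Let $d\ge2$, $\muS>\mu^{\rm c}$ and $\pW\in(0,1)$. There exist $p_0<\pW$, $\mu_0>0$ and $D_0<\infty$ such that $\P(G)>0$ whenever $\pI\ge p_0$, $\muW\le\mu_0$ and $D\ge D_0$.
\end{thm}

For $p_0\le\pI<\pW$, the infection needs a stochastically longer time than the patch to cross any edge, and it is caught on every single path along which it is chased. The theorem allows $\muS$ to be arbitrarily close to $\mu^{\rm c}$. It also allows $\pW$ to be arbitrarily small, so the edges crossed in the minimal time need not percolate.

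The next result shows that a surviving infection spreads in all directions and leaves only small holes.

\begin{thm}[Geometry of the outbreak]\label{thm-geo}
The constants in Theorem~\ref{thm-main} can be chosen such that, for the same parameters and some $c,C>0$,
$$\P\big(G^{\rm c}\cap\{A\not\subset B_n(o)\}\big)\le Ce^{-cn}\qquad\text{for all }n.$$
Moreover, almost surely on $G$, the ball $B_{C\log|x|}(x)$ meets $A$ for all $x\in\R^d$ with $|x|$ large.
\end{thm}

Our last result concerns the continuous-time dynamics of~\cite{HJCW}, with infection rate $\lambda$, patch rate one and no latency. We run it on the \emph{oriented lattice} $\Z^d$, where both species use only the edges from $x$ to $x+e_i$. That is, we use~\eqref{eq-model} on these edges with $D=0$ and exponential weights of rates $\lambda$ and one. The origin is infected, and every other site is initially a white knight with probability $q$, independently.

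\begin{thm}[Oriented lattices]\label{thm-ori}
Let $d\ge2$. There exist $\lambda_0<1$ and $q_0>0$ such that $\P(G)>0$ whenever $\lambda\ge\lambda_0$ and $q\le q_0$.
\end{thm}

We do not settle the question for the continuous-time dynamics without latency on the undirected Gilbert graph. Section~\ref{sec-strategy} reviews earlier work, explains the method and the role of the latency, and derives Theorems~\ref{thm-main} and~\ref{thm-geo} from two propositions. All other proofs are in Section~\ref{sec-proofs}.

\section{Strategy of proofs}\label{sec-strategy}
Kordzakhia~\cite{Ko} found the critical rate on regular trees, where it is less than one. The conjecture that the same holds on $\Z^2$ is attributed to James Martin. It is supported by the simulations in~\cite{TKL,KGD}, which give a critical rate near $1/2$, and it is listed as a central problem in~\cite{BBH}. The simulated phase boundary for planar Gilbert graphs in~\cite{HJCW} also starts well below one. The closest rigorous result that we know is due to Durrett, Junge and Tang~\cite{DJT}. They show that a stochastically slower prey can survive on the oriented lattice in high dimension, for passage times that resemble Bernoulli percolation. Locally tree-like graphs are treated in~\cite{BHJR}.

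The obstacle on graphs with cycles is the lack of monotonicity: additional infected nodes open additional routes for the white knights. Our argument avoids comparisons between processes. Suppose first that $\pI=\pW$. The lead of the infection along a geodesic then behaves like a centered random walk, so the infection travels a distance $m$ with probability roughly $m^{-1/2}$ or more. Now suppose that an outbreak stops at distance about $m$ from a node $z$, and that $N$ of its boundary nodes have a free line of sight to $z$. We can revive the failed transmission to any of them, and we show that different choices lead to disjoint events. Hence such an outbreak is unlikely if $N$ is much larger than $m^{1/2}$. This is a count of pivotal edges in the spirit of~\cite{AG}.

A general connected set need not have that many visible nodes, because thin fingers may hide the rest of its boundary. But a weak form of the estimate already excludes very thin fingers, and this improves the count. Three rounds of this argument give a finite-size criterion.

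\medskip
The criterion must hold whatever happens outside a given ball. Let $V$ be the set of nodes of $\XS$ in a ball, and let its \emph{rim} consist of the nodes within distance one of the complement of the ball. A \emph{driven process} on $V$ starts with all nodes susceptible. In each slot, rules (1) and (2) are first applied to the edges inside $V$. Then a deterministic \emph{controller} may infect susceptible rim nodes, and may patch rim nodes that were infected at the previous time. The controller knows all states of the nodes so far, including the outcome of the current update. Again $A$ denotes the set of nodes ever infected. The \emph{value} of a function $\phi\ge0$ of $A$ is the supremum of $\E[\phi(A)]$ over all controllers.

\begin{lem}[Decoupling]\label{lem-prod}
Fix the graph. Consider disjoint balls $B^1,\dots,B^n$ containing neither $o$ nor a node of $\XW$, and functions $\phi_i\ge0$ with values $v_i$. Then
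$$\E\Big[\prod_i\phi_i(A\cap B^i)\Big]\le\prod_iv_i.$$
The same holds for any driven process in a larger ball that contains the $B^i$ and whose rim does not meet them.
\end{lem}

Let $\CC$ be the infinite component of the Gilbert graph of $\XS$, and let $\dist$ be the graph distance. \emph{Geodesics} are shortest paths for $\dist$. For a large scale $L$ we put
$$\ell=\exp\big(\log L/\sqrt{\log\log L}\big).$$
Thus powers of $\ell$ are $L^{o(1)}$, and $\ell$ exceeds every power of $\log L$.

\begin{lem}[Geometry of the graph]\label{lem-graph}
There is $\nu\ge1$ such that, with $K=10\nu+10$, the following statements hold inside $B_{2KL}(o)$ with probability tending to one as $L\to\infty$.
\begin{enumerate}
\item[(a)] All degrees in the graph of $\XS$ are at most $2d\log L/\log\log L$.
\item[(b)] Every ball of radius $\ell$ meets $\CC$, and every path in $\XS$ of diameter at least $\ell$ lies in $\CC$.
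\item[(c)] $\big|\dist(u,v)-\nu|u-v|\big|\le\ell\sqrt{1+|u-v|}$ for all $u,v\in\CC$.
\item[(d)] Let $x$ lie on a geodesic from $u$ to $z\ne u$. Put $h=|x-u|$ and $x^*=u+h(z-u)/|z-u|$. Then $|x-x^*|\le\ell h^{3/4}$.
\end{enumerate}
\end{lem}

In the next two propositions and their proofs, $L$ is large, the graph is fixed and satisfies (a)--(d), and
\begin{equation}\label{eq-par}
\pI\ge\pW-L^{-3d},\qquad D\ge L^2.
\end{equation}
We consider an arbitrary driven process in a ball $B_{Km}(z_0)\subset B_{KL}(o)$ with $m\ge\ell^3$. Constants, and the meaning of ``$L$ large'', do not depend on the graph, the ball, the controller, $\pI$ or $D$.

Let $\bar A$ consist of $A$ and its neighbors. Given $z\in\CC\cap B_m(z_0)$, call $x\in\bar A$ \emph{visible} from $z$ if $1\le\dist(x,z)\le4\nu m$ and no geodesic from $x$ to $z$ contains another node of $\bar A$. Let $N_z$ be the number of visible nodes. Note that $N_z=0$ if $z\in A$.

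\begin{prop}[Revival]\label{prop-rev}
We have $\E[N_z]\le\ell^3m^{1/2}\,\P(z\in A)$.
\end{prop}

For $\beta\in\R$, we say that \emph{property $O(\beta)$} holds if for every $k\ge1$ there is $C$ such that, for large $L$ and all $w\in[\ell^3,m]$ with $w\ge m/\ell^k$,
\begin{equation}\label{eq-odds}
\P\big(A\cap B_w(z_0)=\emptyset,\ A\cap B_m(z_0)\ne\emptyset\big)\le\ell^Cm^\beta\,\P\big(A\cap B_w(z_0)\ne\emptyset\big)+e^{-\sqrt\ell}.
\end{equation}

\begin{prop}[Bootstrap]\label{prop-boot}
Property $O(1/4)$ holds. If $O(\beta)$ holds for some $\beta\in(0,1/4]$, then so does $O\big(\frac{3\beta}{1+\beta}-\frac12\big)$.
\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm-main} and~\ref{thm-geo}]
Proposition~\ref{prop-boot} gives $O(1/4)$, then $O(1/10)$, and then $O(-5/22)$. Call a point $z$ of the grid $\frac{L}{4\sqrt d}\Z^d$ \emph{filled} if $A$ meets $B_{L/4}(z)$, and \emph{bad} if it is not filled but $A$ meets $B_L(z)$. If $B_{KL}(z)$ contains no node of $\XW$, let $Y_z$ be the value of the indicator of badness for this ball. Otherwise let $Y_z=1$. Then $Y_z$ depends only on the nodes in $B_{KL}(z)$. By $O(-5/22)$, Lemma~\ref{lem-graph} and translation invariance,
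$$\E[Y_z]\le o(1)+\muW|B_{KL}|\qquad\text{as }L\to\infty,$$
uniformly in the parameters~\eqref{eq-par}. Given $\varepsilon>0$, we can therefore fix $L$ and then $\mu_0>0$ such that $\E[Y_z]\le\varepsilon$. We set $p_0=\pW-L^{-3d}$ and $D_0=L^2$.

By Lemma~\ref{lem-prod}, any $n$ grid points whose balls $B_{KL}(z)$ are disjoint and avoid $o$ are all bad with probability at most $\varepsilon^n$. Any set of $n$ grid points contains $cn-C$ such points, where $c$ and $C$ depend only on $d$ and $K$. Call grid points adjacent if they are neighbors in the maximum norm. A given point lies in at most $C^n$ connected sets of size $n$. So, for $\varepsilon$ small, it lies in a connected set of $n$ bad points with probability at most $Ce^{-n}$.

Let $R\ge\rho$ be large. Suppose that $A\not\subset B_\rho(o)$, and that some ball of radius $\rho$ inside $B_R(o)$ does not meet $A$. Let $\Lambda$ be the set of grid points in $[-2R,2R]^d$, and let $F$ be the component of the origin among the filled points of $\Lambda$. Let $U$ be the component of $\Lambda\setminus F$ that contains the grid points in the middle of the empty ball. The points of $U$ adjacent to $F$ are bad, and they form a connected set, see~\cite[Lemma 2.1]{DP} and~\cite{Ti}. This set separates two connected sets with diameters of order at least $\rho$, so it has at least $c\rho$ points. Consequently,
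\begin{equation}\label{eq-holes}
\P\big(A\not\subset B_\rho(o),\text{ and some ball of radius $\rho$ in $B_R(o)$ misses }A\big)\le CR^de^{-c\rho}.
\end{equation}

If $A\subset B_{n+1}(o)$ but $A\not\subset B_n(o)$, then this event occurs with $\rho=n$ and $R=4n$. Summing over $n$ gives the first statement of Theorem~\ref{thm-geo}. The second follows from the Borel--Cantelli lemma, with $R=2^j$ and $\rho$ a large multiple of $\log R$.

All these bounds remain true if we condition on $\XW\cap B_{n+2}(o)=\emptyset$. Under this conditioning, nothing is patched before the infection leaves $B_n(o)$. So it does leave $B_n(o)$ whenever $o$ is connected to infinity through $\XS$, and the probability of this is positive and independent of $n$. For large $n$ it exceeds $Ce^{-cn}$, which proves $\P(G)>0$.
\end{proof}

The latency enters only through Proposition~\ref{prop-rev}. For large $D$, the consequences of a revived transmission travel at most one edge in time $D$. Hence they cannot overtake the revived infection by a detour through the old outbreak. Without latency such detours compete with it, and we do not know how to control them. On the oriented lattice they are absent, and the attempts to escape can simply be explored one after the other.

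\section{Proofs}\label{sec-proofs}
The constants $c,C$ may change from line to line.

\begin{proof}[Proof of Lemma~\ref{lem-prod}]
Let the state of a ball record the type of each node and the time since its last change, capped at $D$. There are finitely many states. Let $v_i(\eta)$ be the value of $\phi_i$ when the process in $B^i$ starts from the state $\eta$. A controller can choose the best move after the first update and play almost optimally afterwards. Hence $v_i(\eta)$ is at least the expectation, over one update, of the largest value that a controller can then reach by its move.

In the full process, the updates along the edges inside the different balls are conditionally independent given the past. Everything else acts on each ball as an admissible move on its rim. Therefore the product of the $v_i$, evaluated at the current states, is a nonnegative supermartingale. Almost surely the state of each ball is eventually constant and admits no transition along its own edges. In such a state $v_i\ge\phi_i$. Fatou's lemma concludes the proof.
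\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-graph}]
Part (a) is a union bound with the Poisson tail. Part (b) follows from the estimates of Penrose and Pisztora~\cite{PP}.

For (c), let $q(x)$ be the node of $\CC$ closest to $x\in\R^d$. We use a result of de Lima and Valesin~\cite[Theorems 1.2 and 1.3]{dLV}, see also~\cite[Theorem 2.3]{CdL}. It concerns i.i.d.\ positive edge weights with an exponential moment, and we take all weights equal to one. It provides $\nu,c,C>0$ such that
$$\P\Big(\big|\dist(q(x),q(y))-\nu|x-y|\big|>s\sqrt{|x-y|}\Big)\le Ce^{-cs}$$
whenever $|x-y|\ge C$ and $C\log|x-y|\le s\le\sqrt{|x-y|}$. Here $\nu\ge1$, since edges are shorter than one. With probability tending to one, the nodes in $B_{3KL}(o)$ are at mutual distance at least $L^{-2}$. Then every node of $\CC\cap B_{2KL}(o)$ equals $q(x)$ for a point $x\in L^{-3}\Z^d$ within distance $\sqrt dL^{-3}$ of it. We apply the estimate with $s=\ell^{1/3}$ to all pairs of such grid points at distance at least $\ell^{2/3}$. Closer pairs are handled by the triangle inequality, through a third grid point at distance of order $\ell^{2/3}$. This gives (c).

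Part (d) follows from (c) by Newman's dyadic argument~\cite{Ne}. It is trivial for $h\le\ell$. Let $h>\ell$, let $x'$ be a later node of the geodesic with $|x'-u|\le3h$, and let $\varphi$ be the angle between $x-u$ and $x'-u$. By (c),
$$h(1-\cos\varphi)\le|x-u|+|x'-x|-|x'-u|\le C\ell\sqrt h,$$
so $\varphi\le C\ell^{1/2}h^{-1/4}$. Take for $x'$ the first later node with $|x'-u|\ge2h$, or $z$ if there is none, and iterate. Summing the angles shows that $x-u$ and $z-u$ make an angle of at most $C\ell^{1/2}h^{-1/4}$.
\end{proof}

We next estimate the probability of an escape along geodesics. Let $x,z\in\CC$ with $1\le n=\dist(x,z)\le4\nu m$. Let $\DD$ be the union of all geodesics from $x$ to $z$, directed towards $z$. Its $j$th \emph{layer} consists of its nodes at distance $j$ from $x$. For $u\in\DD$, let $Z(u)$ be the minimal sum of the weights $\zeta$ along a directed path from $x$ to $u$. Let $E_x$ be the event that $\zeta_{vx}\ge2$ for all $v\sim x$, and that some geodesic $x=u_0,\dots,u_n=z$ satisfies
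\begin{equation}\label{eq-chain}
\sum_{i\le j}\xi_{u_{i-1}u_i}<\min\big(2+Z(u_{j-1}),D\big)\qquad\text{for }1\le j\le n.
\end{equation}

\begin{lem}[Escape along geodesics]\label{lem-esc}
We have $\P(E_x)\ge\ell^{-2}m^{-1/2}$.
\end{lem}

\begin{proof}
By (a), the condition on the weights $\zeta_{vx}$ has probability at least $1/\ell$. It is independent of~\eqref{eq-chain}. The event~\eqref{eq-chain} is decreasing in the weights $\xi$, and $\DD$ has at most $L^{d+1}$ edges. By~\eqref{eq-par}, at the cost of an error $CL^{-3}$ we may therefore assume that $\pI=\pW$.

We use the fact that at equal rates the two species together grow like a single one. Put $P=1+Z$, and define $F\le P$ layer by layer, starting from $F(x)=0$. For an edge $(u,u')$ of $\DD$, let
$$\gamma_{uu'}=\begin{cases}\xi_{uu'}&\text{if }F(u)+\xi_{uu'}\le P(u),\\ P(u)-F(u)+\zeta_{uu'}&\text{otherwise,}\end{cases}
\qquad F(u')=\min_u\big(F(u)+\gamma_{uu'}\big).$$
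By lack of memory, the $\gamma_{uu'}$ are again independent and geometric with parameter $\pW$. So $F(z)$ has the law of $Z(z)$, and $\Gamma=P(z)-F(z)\ge0$ has mean one.

Truncate the weights at $\log^2L$ and apply the bounded differences inequality to the $n$ layers. This shows that $Z(z)$ is within $\sqrt n\log^4L$ of a constant, except with probability $L^{-10}$. Since $\E[\Gamma^2]\le Cn^2$, we obtain
$$1=\E[\Gamma]\le(1+2\sqrt n\log^4L)\,\P(\Gamma>0)+o(1).$$

If $F(u')<P(u')$, then an edge $(u,u')$ attaining the minimum falls under the first case, and $F(u)<P(u)$. On $\{\Gamma>0\}$, going backwards from $z$ thus gives a geodesic with $\sum_{i\le j}\xi_{u_{i-1}u_i}\le1+Z(u_{j-1})$ for all $j$. Finally, $2+Z\le D$ on $\DD$ except with probability $L^{-10}$. So~\eqref{eq-chain} has probability at least $c/(\sqrt n\log^4L)\ge\ell^{-1}m^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-rev}]
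We construct the driven process from the weights $\xi,\zeta$. For $y\sim x$, the \emph{$(y,x)$-run} is the process with the same controller in which $\xi_{yx}$ is replaced by $\infty$. For $k\ge1$, let $V^k_{yx}$ be the event that, in this run, $x$ is visible, $y$ is infected, and $\tau(y)=\sigma(y)+D+k$. Put
$$S_{yx}=E_x\cap\bigcup_{k\ge1}\big(V^k_{yx}\cap\{\xi_{yx}=k\}\big).$$
On this event the transmission from $y$ to $x$ succeeds, in the very slot in which $y$ is patched.

\medskip\noindent
\emph{Step 1: The total probability of these events.}
A visible node $x$ is not in $A$, since otherwise the next node of a geodesic would be in $\bar A$. So it has a neighbor $y\in A$ that is patched before it can infect $x$. Then the actual run is the $(y,x)$-run. As $y$ is not on the rim, $V^k_{yx}\cap\{\xi_{yx}>k\}$ occurs for some $k\ge1$.

On $V^k_{yx}$ no node of $\DD$ is infected in the $(y,x)$-run. So this event depends neither on $\xi_{yx}$ nor on the weights that define $E_x$. Since $\P(\xi_{yx}=k)\ge\pI\,\P(\xi_{yx}>k)$, Lemma~\ref{lem-esc} gives
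$$\sum_{y\sim x}\P(S_{yx})\ge\ell^{-3}m^{-1/2}\,\E[N_z],$$
where the sum is over ordered pairs. It remains to show that the events $S_{yx}$ are disjoint and imply $z\in A$.

\medskip\noindent
\emph{Step 2: The effect of a revived transmission.}
Fix weights in $S_{yx}$. Let $A^0$ be the infected set of the $(y,x)$-run, let $t$ be the patch time of $y$ in it, and let $n=\dist(x,z)$. We compare the $(y,x)$-run with a \emph{second run}. This is either the actual run, or the $(y',x')$-run for an edge $(y',x')$ of $\DD$. The two runs agree before time $t$, and in the second one $x$ is infected at time $t$, by $y$ only.

Let $\Delta_\sigma(u)$ and $\Delta_\tau(u)$ be the first times at which the runs disagree on whether $u$ has been infected, respectively patched. Put $\delta(u)=\min\{\dist(x,u),\dist(\mathrm{rim},u)-1\}$. We claim that
\begin{equation}\label{eq-damage}
\Delta_\sigma(u)\ge t+D\delta(u),\qquad\Delta_\tau(u)\ge t+D(\delta(u)+1).
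\end{equation}
This is clear on the rim, and so is the first bound for $u=x$. In the remaining cases~\eqref{eq-model} shows the following.
\begin{itemize}
\item If $\Delta_\sigma(u)=s$, then some $v\sim u$ has $\Delta_\sigma(v)<s-D$ or $\Delta_\tau(v)<s$.
\item If $\Delta_\tau(u)=s$, then $\Delta_\sigma(u)<s-D$, or some $v\sim u$ has $\Delta_\tau(v)<s-D$.
\end{itemize}
The edge $(y',x')$ causes no exception, because it is used in neither run. As $\delta$ changes by at most one along an edge, \eqref{eq-damage} follows by induction on $s$. For $u\notin A^0$, these are lower bounds on $\sigma(u)$ and $\tau(u)$ in the second run. Note also that $\dist(\mathrm{rim},z)\ge2n+5$ by the choice of $K$.

In the second run, every node $u$ in layer $j$ of $\DD$ satisfies
\begin{equation}\label{eq-blue}
\tau(u)\ge t+D(j+1)+\min\big(2+Z(u),D\big).
\end{equation}
For $j=0$ this holds because $\zeta_{vx}\ge2$. For $j\ge1$, no neighbor $v$ of $u$ is in $A^0$, by visibility. If $\dist(x,v)=j-1$, then $v$ is in layer $j-1$ and we use induction. Otherwise $\delta(v)\ge j$, so by~\eqref{eq-damage} the node $v$ cannot patch $u$ before time $t+D(j+2)$. This proves~\eqref{eq-blue}.

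Let $u_0,\dots,u_n$ be a geodesic as in~\eqref{eq-chain}, and suppose that $(y',x')$, if present, is not one of its edges. By~\eqref{eq-chain}, \eqref{eq-blue} and induction on $j$, the second run satisfies
\begin{equation}\label{eq-red}
\sigma(u_j)\le\sigma(u_{j-1})+D+\xi_{u_{j-1}u_j}\le t+Dj+\sum_{i\le j}\xi_{u_{i-1}u_i}<\tau(u_{j-1}).
\end{equation}
In particular, it infects $z$ before time $t+D(n+1)$. So $S_{yx}$ implies $z\in A$.

\medskip\noindent
\emph{Step 3: Disjointness.}
In the actual run, follow the infection of $z$ backwards to the rim. This gives an \emph{infection path}. Let $u$ be the first node of its longest final segment outside $A^0$. Every step takes longer than $D$, so~\eqref{eq-damage} gives $\delta(u)+\dist(u,z)\le n$. Since the rim is far from $z$, the node $u$ lies in $\DD$ and is not on the rim. Its predecessor is in $A^0$, so visibility forces $u=x$. Thus every infection path of $z$ contains the edge $(y,x)$, and after it has at most $n$ steps, which form a geodesic.

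Suppose that $S_{y'x'}$ occurs as well, for another edge $(y',x')$. Both edges lie on the same infection path, and by symmetry we may assume that $(y',x')$ comes later. Then it is an edge of $\DD$. On $S_{y'x'}$ we have $\sigma(y')+D+\xi_{y'x'}=\tau(y')$ in the actual run. By the strict inequality in~\eqref{eq-red}, it is therefore not an edge of $u_0,\dots,u_n$. Step~2 now shows that the $(y',x')$-run infects $z$. This is impossible, because $x'$ is visible in that run.
\end{proof}

The following lemma shows that the outbreak cannot run alongside an empty region for too long.

\begin{lem}[No empty channels]\label{lem-chan}
Assume $O(\beta)$ with $\beta>0$, and let $k\ge1$. There is $C_1$ with the following property for large $L$. Let $U\subset B_{6m}(z_0)$ be deterministic, and let $2\ell^3\le w'\le m'\le\min(\ell^kw',m/(2K))$. Then, with probability at least $1-e^{-\ell}$, the following two statements do not both hold.
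\begin{enumerate}
\item[(i)] $A\cap U=\emptyset$.
\item[(ii)] There are at least $\ell^{C_1}(m')^\beta$ nodes of $A$ at mutual distance at least $m'$, each within distance $m'$ of the center of a ball of radius $w'$ contained in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the points $z'\in(w'/\sqrt d)\Z^d$ with $B_{w'/2}(z')\subset U$. Split them into at most $\ell^{C_2}$ classes, with $C_2=(k+1)d$, such that the balls $B_{2Km'}(z')$ within each class are disjoint. These balls do not meet the rim.

Let $\varepsilon=\ell^{-C}(2m')^{-\beta}$, where $C$ is the constant in~\eqref{eq-odds} for $k+1$. Let $\phi_{z'}=0$ if $A$ meets $B_{w'/2}(z')$. Otherwise let $\phi_{z'}=1+\varepsilon$ if $A$ meets $B_{2m'}(z')$, and $\phi_{z'}=1$ if it does not. By~\eqref{eq-odds}, the value of $\phi_{z'}$ is at most $1+e^{-\sqrt\ell}$. By Lemma~\ref{lem-prod}, the product of the $\phi_{z'}$ over one class has expectation at most two.

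Under (i), no factor vanishes. Each node in (ii) is within distance $2m'$ of one of the points $z'$, and each $z'$ serves at most $5^d$ nodes. So in some class at least $\ell^{C_1-C_2-1}(m')^\beta$ factors equal $1+\varepsilon$. Markov's inequality gives the claim for $C_1=C+C_2+3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-boot}]
Fix $k$ and $w$ as in~\eqref{eq-odds}, and let $H_0$ be the event on its left-hand side. By (b), we can fix three nodes $z_1,z_2,z_3\in\CC\cap B_{w/2}(z_0)$ close to the corners of an equilateral triangle with side $w/2$. Every straight line is at distance at least $w/10$ from one of them. We will show that on $H_0$, outside an event of probability $e^{-\sqrt\ell}$,
\begin{equation}\label{eq-count}
N_{z_1}+N_{z_2}+N_{z_3}\ge\ell^{-C}m^\alpha.
\end{equation}
We show this for $\alpha=1/4$ and, assuming $O(\beta)$, for $\alpha=1-3\beta/(1+\beta)$. By Proposition~\ref{prop-rev}, \eqref{eq-count} implies $O(1/2-\alpha)$, as required.

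\medskip\noindent
\emph{Step 1: Lines of sight.}
Every node of $A$ is joined to the rim by a path in $A$. So the nodes of $A$ in $B_{6m}(z_0)$ lie in $\CC$. On $H_0$ there is a path $\gamma$ in $A$ from a node $a\in B_m(z_0)$ to its first node $a'$ outside $B_{2m}(z_0)$. Choose $z\in\{z_1,z_2,z_3\}$ at distance at least $w/10$ from the line through $a$ and $a'$. Then $\gamma\subset B_{3m}(z)$. The triangle $aza'$ has area at least $mw/20$, so its angle at $z$ is at least $w/(90m)$. Define
$$s(y)=m\cdot\angle(y-z,a-z),\qquad\kappa=\ell^{k+1}.$$
Then $|s(y)-s(y')|\le\kappa|y-y'|$ for $y,y'\notin B_{w/3}(z)$. Along $\gamma$, the function $s$ runs from $0$ to at least $w/90$ in steps of size at most $\kappa$.

For $u\in A\cap B_{3m}(z)$, consider the nodes of $\bar A$ that lie on geodesics from $u$ to $z$. Let $x(u)$ be one of them with minimal graph distance to $z$. It is visible from $z$. In particular $N_z\ge1$, so in proving~\eqref{eq-count} we may assume that $m$ exceeds any fixed power of $\ell$.

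Put $h=|x(u)-u|$. By (c), we have $h+|x(u)-z|\le|u-z|+C\ell\sqrt m$, and hence $h\le|u-z|-w/3$. The point $x^*$ in (d) therefore lies on the segment from $u$ to $z$, outside $B_{w/3}(z)$, and $s(x^*)=s(u)$. Thus
\begin{equation}\label{eq-sight}
|s(x(u))-s(u)|\le\kappa\ell h^{3/4},\qquad|x(u)-z|\le|u-z|-h+\ell h^{3/4}.
\end{equation}
As $h\le3m$, nodes of $\gamma$ whose values of $s$ differ by more than $2\kappa\ell(3m)^{3/4}$ give different visible nodes. This proves~\eqref{eq-count} for $\alpha=1/4$.

\medskip\noindent
\emph{Step 2: The profile of the outbreak has no sharp dips.}
From now on assume $O(\beta)$. Let $b=\kappa\ell^5$ and $S=\ell^{C_3}m^{\beta/(1+\beta)}$, where $C_3$ is a large constant. For $i\ge0$, the $i$th \emph{column} is the set $\{y\colon ib\le s(y)<(i+1)b\}$. Let $f(i)$ be the distance from $z$ to the nearest node of $A$ in this column, or $\infty$ if there is none. Put
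$$g(i)=\min_j\big(f(j)+S|i-j|\big).$$
We call $i$ a \emph{contact index} if $f(i)=g(i)$. With $n=\lfloor w/(90b)\rfloor-1$, the path $\gamma$ visits the columns $0,\dots,n$. So $w/2\le g\le f\le3m$ on these columns.

We claim that, outside an event of probability $e^{-\sqrt\ell}$,
\begin{equation}\label{eq-dip}
g(i_0)\ge\min\big(g(i_-),g(i_+)\big)-\frac S\ell(i_+-i_-)\qquad\text{for all }0\le i_-<i_0<i_+\le n.
\end{equation}
Suppose that this fails, and put $H=S(i_+-i_-)/\ell\le3m$ and $W=(i_+-i_-)b$. We may assume that $i_0$ minimizes $g$ on $[i_-,i_+]$. Then it is a contact index, so its column contains a node $y\in A$ with $|y-z|=g(i_0)$.

Let $U$ be the part of $B_{g(i_0)+H/2}(z)$ that lies in the columns $i$ with $0\le i-i_-\le(i_+-i_-)/(2\ell)$. Since $f\ge g$ and $g$ is $S$-Lipschitz, $A\cap U=\emptyset$. Column $i_+$ also contains no node of $A$ in this ball. A path in $A$ from $y$ to the rim therefore stays between the columns $i_-$ and $i_+$ until it leaves the ball. Put
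$$m'=5W,\qquad w'=W/(5\ell\kappa).$$
The path contains at least $H/(24W)=S/(24\ell b)$ nodes at mutual distance at least $m'$ whose distances to $z$ lie in $[g(i_0)+H/8,\,g(i_0)+3H/8]$.

On $U$, the function $s$ ranges over an interval of length at least $W/(2\ell)$. Rotate each of these nodes around $z$ until its value of $s$ is the midpoint of that interval. This moves it by at most $m'$, and the ball of radius $w'$ around the new point lies in $U$. Moreover $m'\le15\ell b\,m/S$. So for large $C_3$ we have $m'\le m/(2K)$ and
$$S/(24\ell b)\ge\ell^{C_1}(m')^\beta,$$
where $C_1$ is the constant of Lemma~\ref{lem-chan} for $k+3$. Thus (i) and (ii) of that lemma both hold. The triple $(U,w',m')$ is determined by the nodes $z,a,y$ and the indices $i_\pm$, so it belongs to a deterministic family of size at most $L^C$. A union bound proves the claim.

\medskip\noindent
\emph{Step 3: Most indices are contact indices.}
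Assume~\eqref{eq-dip} and put $\eta=S/\ell$. For a level $r\in(0,3m]$, consider the maximal intervals of indices in $[0,n]$ on which $g<r$. Let $M(r)$ be the number of those that contain neither $0$ nor $n$. The sequence $g$ crosses the level $r$ at most $2+2M(r)$ times.

If $i$ belongs to one of these $M(r)$ intervals, of length $p$, then $r-g(i)\le2\eta p\le2\eta n$ by~\eqref{eq-dip}. Let each index contribute $1/p$ to $M(r)$. This contribution is at most $\min\{1,2\eta/(r-g(i))\}$, so its integral over $r$ is at most $2\eta(1+\log n)$. Hence
$$\sum_{i<n}|g(i+1)-g(i)|\le6m+4\eta n(1+\log n).$$

If $0<i<n$ is not a contact index, then one of the two increments of $g$ next to $i$ has size $S$. The number of such indices is therefore at most $12m/S+8n(1+\log n)/\ell$. For large $C_3$ this is at most $n/2$.

\medskip\noindent
\emph{Step 4: Counting visible nodes.}
Let $i\le n$ be a contact index, and let $u$ be a node that attains $f(i)$. Let $y\in A$ be a neighbor of $x(u)$, and let $j$ be the index of its column. By~\eqref{eq-sight},
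$$|i-j|\le2+h^{3/4},\qquad f(j)\le f(i)-h+\ell h^{3/4}+1.$$
Since $i$ is a contact index, also $f(j)\ge f(i)-S|i-j|$. Together these give $h\le3S+2Sh^{3/4}$, so $h\le CS^4$ and $|i-j|\le CS^3$. Each visible node thus arises from at most $CS^3$ contact indices. By Step~3,
$$N_z\ge cn/S^3\ge\ell^{-C}m^{1-3\beta/(1+\beta)},$$
which proves~\eqref{eq-count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ori}]
Infected sites have nonnegative coordinates. So a site outside the plane $\Z^2\times\{0\}^{d-2}$ acts on this plane only if it is initially a white knight, and we work in the plane. Let $m$ be a large even integer and let $\lambda\ge1/2$. Call a set \emph{clean} if no initial white knight lies in it or has an edge into it.

\medskip\noindent
\emph{Step 1: One attempt.}
Consider a clean set $\{a,a+1\}\times[h_0,h]$ with $h-h_0<3m$. Condition on the weights of all edges into the columns to its left, and into the sites below it in the columns $a$ and $a+1$. We claim that there is $\lambda_0=\lambda_0(m)<1$ such that, for $\lambda\ge\lambda_0$,
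\begin{equation}\label{eq-attempt}
\P\big(A\text{ meets }\{a\}\times[h_0,h],\text{ but }(a,h),(a+1,h)\notin A\big)\le1-cm^{-1/2}.
\end{equation}

For $h_0\le j<h$, let $T_j$ be the event that $y=(a,j)$ is the highest infected site of $\{a\}\times[h_0,h]$. Reveal the weights into the sites below $y$, the infection weights into $y$, and the horizontal infection weights into the sites above $y$. If $y$ is infected, its lifetime is $\Theta=\min(d_1+\zeta_1,d_2+\zeta_2)$, with known delays $d_1,d_2\in[0,\infty]$ and fresh patch weights $\zeta_1,\zeta_2$. Let $\xi^\uparrow$ and $\xi^\to$ be the infection weights out of $y$. Then $T_j$ is the intersection of a revealed event with $\{\Theta<\xi^\uparrow\}$.

The hazard rate of $\Theta$ is nondecreasing and at most two. So $\P(t<\Theta<\xi^\uparrow)\ge e^{-(2+\lambda)t}\P(\Theta<\xi^\uparrow)$, and integrating over $\xi^\to=t$ gives
$$\P(\xi^\to<\Theta<\xi^\uparrow)\ge\frac\lambda{2\lambda+2}\P(\Theta<\xi^\uparrow)\ge\frac16\P(\Theta<\xi^\uparrow).$$
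Thus, given $T_j$, the site $(a+1,j)$ is infected with probability at least $1/6$. The sites above it, up to height $h$, can then be patched only from below. So the infection climbs to $(a+1,h)$ if
$$\xi_1+\dots+\xi_i<\zeta_0'+\dots+\zeta'_{i-1}\qquad\text{for all }i\le3m.$$
Here the $\xi_i$ and the $\zeta_i'$, $i\ge1$, are the fresh weights along column $a+1$, and $\zeta'_0$ is the minimum of the two patch weights into $(a+1,j)$. For $\lambda=1$ this has probability at least $cm^{-1/2}$, by Sparre Andersen's theorem for symmetric random walks~\cite[Section XII.7]{Fe}. The probability is continuous and increasing in $\lambda$, which proves~\eqref{eq-attempt}.

\medskip\noindent
\emph{Step 2: Renormalization.}
Let $Q_{i,j}=[im,(i+1)m)\times[jm,(j+1)m)$. Call a block \emph{horizontally full} if $A$ meets each of its columns, and \emph{vertically full} if $A$ meets each of its rows. The rectangle $Q_{i,j}\cup Q_{i,j+1}\cup Q_{i,j+2}$ \emph{fails} if it is not clean, or if $Q_{i,j}$ is horizontally full while one of the other two blocks is not vertically full. Failure of a horizontal rectangle of three blocks is defined by exchanging the coordinates.

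For each row $h$ of the two upper blocks, apply~\eqref{eq-attempt} successively to the $m/2$ pairs of columns. Whatever happens to the left of the rectangle and below it, it fails with probability at most
$$\varepsilon=2m(1-cm^{-1/2})^{m/2}+Cm^2q.$$
This is arbitrarily small if we first take $m$ large and then $q$ small. Pairwise non-adjacent vertical rectangles can be explored from left to right, and from bottom to top within the same columns. So any $n$ of them all fail with probability at most $\varepsilon^n$. The same holds for horizontal rectangles.

If $Q_{i,j}$ is horizontally full and three specified rectangles next to it do not fail, then $Q_{i+2,j+1}$ and $Q_{i+1,j+2}$ are horizontally full. Condition on the bottom row of $Q_{0,0}$ being clean. This has positive probability, preserves the bounds above, and makes $Q_{0,0}$ horizontally full. For small $\varepsilon$, the contour argument for oriented percolation~\cite[Section 10]{Du} gives infinitely many horizontally full blocks with positive probability.
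\end{proof}

\end{document}
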